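\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{enumerate}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}

\title{Synchronizing random automata in about $\sqrt n$ steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Martinsson showed that a uniformly random automaton with $n$ states and two letters has a synchronizing word of length $O(\varepsilon^{-1}\sqrt{n\log n})$ with probability $1-\varepsilon$. We improve this to $O(\sqrt n)$, with high probability and also in expectation over synchronizable automata. We further show that, with high probability, every synchronizing word has length $\Omega(\sqrt n/\log^{11}n)$. The previous lower bound was of order $n^{1/3}$, and ours confirms the exponent $1/2$ conjectured by Chapuy and Perarnau. The upper bound comes from merging many pairs of states with one short word. The lower bound comes from cutting an arbitrary word at all occurrences of a few random subwords.
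\end{abstract}

\section{Introduction}

In this paper an automaton has state set $[n]$, alphabet $\{a,b\}$ and a transition function $\delta:[n]\times\{a,b\}\to[n]$. For a word $w$, we write $\delta_w$ for the map obtained by applying its letters from left to right. The word is \emph{synchronizing} if $\delta_w$ is constant. Let $X$ be the length of a shortest such word, with $X=\infty$ if there is none. \v{C}ern\'y's conjecture asserts that $X\le(n-1)^2$ whenever $X$ is finite; see the survey \cite{Szy26}. We will only need the elementary bound $n^3$.

From now on $\delta$ is uniformly random, and \emph{with high probability} means with probability $1-o(1)$ as $n\to\infty$. Berlinkov \cite{Ber16} proved that $X<\infty$ with high probability, and Nicaud \cite{Nic19} obtained the bound $O(n\log^3n)$. Chapuy and Perarnau \cite{CP23} brought this down to $O(\sqrt n\log n)$. Martinsson \cite{Mar23} then proved that $X=O(\varepsilon^{-1}\sqrt{n\log n})$ with probability $1-\varepsilon$. For the expectation of $X$, conditioned on being finite, the best bound recorded in \cite{Szy26} is $O(n^{1+\varepsilon})$.

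The known lower bounds are much smaller: $n^{1/3-\varepsilon}$ in \cite{CP23}, and $\Omega(n^{1/3})$ as sketched in \cite{Mar23}. Martinsson asked for any improvement by more than a constant factor, and Chapuy and Perarnau conjectured that the truth is $n^{1/2+o(1)}$. On the basis of experiments, Szyku{\l}a's survey \cite[Section~2.7]{Szy26} lists the conjectures that $X=\Theta(\sqrt n)$ with high probability and in expectation.

We prove the upper bounds in both of these conjectures, and the lower bounds up to a power of $\log n$. In particular, this settles the problem of Martinsson and the conjecture of Chapuy and Perarnau.

\begin{theorem}\label{thm:main}
There are constants $c,C>0$ such that, with high probability,
$$\frac{c\sqrt n}{\log^{11}n}\le X\le C\sqrt n.$$
Moreover, $\E[X\mid X<\infty]\le C\sqrt n$.
\end{theorem}

Throughout, $n$ is large, $\log$ is the natural logarithm, implied constants are absolute, and $r:=\lceil\log_2n\rceil$.

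Following \cite{Mar23}, we construct a synchronizing word in phases. The first phase uses a word of the same form as his, with parameters chosen so that the size of the image is concentrated.

\begin{theorem}\label{thm:first}
Let $t:=\lceil n^{3/10}\rceil$, $w:=a^t(ba^t)^{\lceil n^{1/5}\rceil}$ and $A:=\delta_w([n])$. Then $|A|=O(\sqrt n)$, both in expectation and with high probability.
\end{theorem}

Merging a prescribed pair of states takes about $\log n$ letters. Among $k$ states, however, there are about $k^2$ pairs to choose from, so one may hope to pay only $\log(n/k^2)$ per merge. The second phase achieves this for all sets at once.

\begin{theorem}\label{thm:sets}
With probability at least $1-\exp(-n^{1/3})$, for every set $S$ of $k\ge n^{1/3}$ states there is a word $w$ of length $O(r\log(2+n/k^2))$ with $|\delta_w(S)|\le k-r$.
\end{theorem}

The last few states are merged one pair at a time. To control the expectation, we need the following quantitative variant of \cite[Theorem~1.3]{Mar23}.

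\begin{theorem}\label{thm:pair}
For fixed states $x,y$, the probability that no word $w$ of length at most $3\log_2n$ satisfies $\delta_w(x)=\delta_w(y)$ is at most $n^{-2+o(1)}$.
\end{theorem}

For the lower bound, call the nonempty fibres of $\delta_w$ the \emph{classes} of $w$, and define
$$N:=\Big\lfloor\frac{\sqrt n}{\log^{10}n}\Big\rfloor,\qquad \Phi(w):=\sum_{\text{classes }S\text{ of }w}|S|\min(|S|,N).$$
Thus $\Phi(w)$ counts the pairs of states merged by $w$, with at most $N$ partners per state.

\begin{theorem}\label{thm:phi}
With high probability, every word $w$ of length less than $N$ satisfies $\Phi(w)\le10rn(|w|+1)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A synchronizing word has $\Phi(w)=nN$, so the lower bound follows from Theorem \ref{thm:phi}.

For the upper bounds, let $J$ be the number of pairs of states that cannot be merged within $3\log_2n$ letters. By Theorem \ref{thm:pair}, $\E J\le n^{o(1)}$. If $X<\infty$, then every pair can be merged within $J+3\log_2n$ letters, because a shortest merging word never takes it to the same pair twice.

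The function $\gamma(k):=\log(2+n/k^2)$ is decreasing and satisfies $\gamma(i)\le\gamma(k)+2\log(k/i)$ for $i\le k$. Hence $\sum_{i\le k}\gamma(i)=O(k\gamma(k))$. Suppose that $X<\infty$ and that the conclusion of Theorem \ref{thm:sets} holds. Given any set of $k$ states, apply that theorem until fewer than $n^{1/3}$ states remain, and then merge pairs. This sends the set to a single state by a word of length at most
\begin{equation}\label{eq:cost}
O(k\gamma(k))+n^{1/3}(J+3\log_2n).
\end{equation}
The first term is $O(k+\sqrt n)$ and the second has expectation $o(\sqrt n)$. We apply this to the set $A$ of Theorem \ref{thm:first}. Since $X<\infty$ with high probability \cite{Ber16}, we get $X=O(\sqrt n)$ with high probability. Using $X\le n^3$ when the conclusion of Theorem \ref{thm:sets} fails, we also get the bound on the expectation.
\end{proof}

One cannot replace the lower bound in Theorem \ref{thm:main} by $c\sqrt n$. In other words, the conjecture that $X=\Theta(\sqrt n)$ with high probability is false if the constants are meant to be fixed.

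\begin{corollary}\label{cor:small}
For every $\varepsilon>0$ we have $\liminf_{n\to\infty}\Pr(X\le\varepsilon\sqrt n)>0$.
\end{corollary}
\begin{proof}
Joyal's bijection \cite{Joy81} identifies $\delta_a$ with a uniformly random tree on $[n]$ with two marked vertices. The cyclic points of $\delta_a$ form the path between the marks, and every other vertex is mapped one step towards this path. Root the tree at the first mark. For each fixed $\eta>0$, the probability that its height is at most $\eta\sqrt n$ has a positive limit \cite{RS67}. On this event, the word $a^{\lfloor\eta\sqrt n\rfloor}$ leaves at most $\eta\sqrt n+1$ states. Outside an event of probability $o(1)$, \eqref{eq:cost} then gives $X=O(\eta\log(1/\eta)\sqrt n)$ for small $\eta$.
\end{proof}

We have not tried to optimize the exponent $11$, but our argument does not seem able to remove the logarithms altogether. The following therefore remains open. A positive answer would also complete the proof that $\E[X\mid X<\infty]=\Theta(\sqrt n)$.

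\begin{problem}
Show that for every $\varepsilon>0$ there is a $c>0$ such that $\Pr(X\ge c\sqrt n)\ge1-\varepsilon$ for all large $n$.
\end{problem}

We will call a pair $(x,c)\in[n]\times\{a,b\}$ an \emph{arc}, with tail $x$ and head $\delta(x,c)$. A \emph{partial automaton} $F$ is a set of arcs with prescribed heads, and $F\subseteq\delta$ means that $\delta$ has these heads. To \emph{expose} an arc is to reveal its head.

\section{Concentration in the first phase}

This section contains the proof of Theorem \ref{thm:first}. Let $f:V\to V$ have independent and identically distributed values, with an arbitrary common distribution, and let $Z:=|f^t(V)|$. By \cite[Theorem~3.1]{Mar23},
\begin{equation}\label{eq:mean}
\E Z=O\big(\sqrt{|V|}+|V|/t\big).
\end{equation}
We claim that $\operatorname{Var}Z\le t^2\,\E Z$. For each point of $f^t(V)$, fix a walk of length $t$ ending there. Let $D_x$ be the number of these walks that step from $x$ to $f(x)$. Any such walk ends at one of $f(x),\dots,f^t(x)$, so $D_x\le t$. Also $\sum_xD_x\le tZ$. Resampling $f(x)$ decreases $Z$ by at most $D_x$, so the one-sided Efron--Stein inequality \cite[Theorem~3.1]{BLM13} gives $\operatorname{Var}Z\le\E\sum_xD_x^2\le t^2\,\E Z$.

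Let $A':=\delta_{a^t}([n])$ with $t=\lceil n^{3/10}\rceil$. Its size has mean $O(n^{0.7})$ and standard deviation $O(n^{0.65})$, so $|A'|=O(n^{0.7})$ with high probability. Given $\delta_a$, the map $\delta_{ba^t}$ sends $A'$ into itself and has independent and identically distributed values. Moreover, $A$ is the image of $A'$ under its $\lceil n^{1/5}\rceil$th iterate. Averaging \eqref{eq:mean} over $\delta_a$ gives $\E|A|=O(\sqrt n)$. When $|A'|=O(n^{0.7})$, the conditional mean of $|A|$ is $O(\sqrt n)$ and its conditional standard deviation is $O(n^{0.45})$. Chebyshev's inequality completes the proof. \qed

\section{Merging many pairs at once}

Here we prove Theorems \ref{thm:sets} and \ref{thm:pair}. To take a union bound over all sets of states, we need a very small failure probability. This is provided by the following analogue of Janson's inequality.

\begin{lemma}\label{lem:janson}
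Consider a finite family of partial automata, each with at most $s$ arcs. Let $\mu>0$ be the expected number of members contained in $\delta$. Let $D$ be the expected number of ordered pairs of members, possibly equal, that are contained in $\delta$ and share an arc. Then the probability that $\delta$ contains no member is at most $2\exp(-\mu^2/(64sD))$.
\end{lemma}
\begin{proof}
We may assume $D\le\mu^2/16$. The number of members in $\delta$ has variance at most $D$. So, with probability at least $1/2$, $\delta$ contains at least $\mu/2$ members and at most $4D$ overlapping pairs of them. For such a $\delta$, give each arc a weight equal to the number of these members containing it. The weight vector has Euclidean norm at most $2\sqrt{sD}$. Any automaton containing no member differs from $\delta$ on arcs of total weight at least $\mu/2$. Thus the convex distance from $\delta$ to the set $\mathcal A$ of such automata is at least $t:=\mu/(4\sqrt{sD})$. Talagrand's inequality \cite{Tal95} states that $\Pr(\mathcal A)$ times the probability of being at convex distance at least $t$ from $\mathcal A$ is at most $e^{-t^2/4}$.
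\end{proof}

\begin{lemma}\label{lem:merge}
Let $B$ be a set of at most $n^{2/3}$ states, and let $S_1,\dots,S_m\subseteq B$ be disjoint sets of size $k\ge2$. Suppose that $p=1$, or that $p=r$ and $k\ge n^{1/4}$. Put $g:=\lceil\log_2(2+4n/k^2)\rceil$. Condition on any arcs with tails in $B\setminus\bigcup_iS_i$. Then, with probability at least $1-2\exp(-mk/\log^{O(1)}n)$, there are an index $i$ and a word $v$ of length $r+pg$ with $|\delta_v(S_i)|\le k-p$.
\end{lemma}
\begin{proof}
Let $t_l:=r+lg$, and note that $t_p=O(\log^2n)$. A \emph{plan} consists of an index $i$, a word $v$ of length $t_p$, and $p$ ordered pairs of states in $S_i$. There are $T:=m2^{t_p}k^{2p}$ plans. From the $l$th pair, draw the two paths that read the first $t_l$ letters of $v$. The plan \emph{succeeds} if these two paths have the same endpoint for each $l$, no state is otherwise visited twice by the $2p$ paths, and the paths meet $B$ only at their starting points. It suffices to find a successful plan.

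A \emph{witness} is a plan together with a successful outcome of its paths. We apply Lemma \ref{lem:janson} to the witnesses, with $s=\log^{O(1)}n$. At least half of the plans have distinct starting points, and each of these succeeds with probability $(1-o(1))n^{-p}$. So $\mu\ge Tn^{-p}/3$.

To estimate $D$, condition on a witness $W$ with index $i$ and word $v$. Take a uniformly random plan, with index $i'$ and word $v'$, and choose and expose its pairs one after another. Given the earlier pairs, the $l$th pair succeeds without meeting $W$ with probability at most $1/n$. Suppose instead that it succeeds and meets $W$. Expose its first path and then its second. Call a newly exposed arc a \emph{hit} if its head lies on $W$ or on the part of these two paths seen so far. Each new arc is a hit with probability at most $\log^{O(1)}n/n$. There are three cases.
\begin{enumerate}
\item Neither path starts on $W$. Then there are at least two hits. Indeed, if the first path meets $W$, each path has a hit. Otherwise the second path has a hit when it reaches $W$ and another at its last step. This case has probability at most $n^{-2+o(1)}$.
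\item A path starts on $W$, and some arc outside $W$ is used. Starting on $W$ requires $i'=i$ and has probability $O(p/k)$. The last newly exposed arc is a hit. This case has probability at most $\log^{O(1)}n/(kn)$.
\item Both paths lie in $W$. Then they form the $l$th pair of $W$, and $v'$ agrees with $v$ in the first $t_l$ letters. These starting points are chosen with probability $2/k^2$.
\end{enumerate}
If $i'\ne i$, only the first case occurs, and the plan succeeds and meets $W$ with probability at most $n^{-p-1+o(1)}$. If $i'=i$, this probability is at most
$$n^{-p}\big((1+\xi)^p(1+2n/k^2)^L-1\big),$$
where $\xi=\log^{O(1)}n/k$ and $L$ is the number of $l$ for which $v$ and $v'$ agree in the first $t_l$ letters. Since $\Pr(L\ge l)\le2^{-lg}/n$ for $l\ge1$, the choice of $g$ gives $\E(1+2n/k^2)^L\le1+1/n$. Either $p=1$ or $p\xi=o(1)$, so the average of the displayed bound is $n^{-p}\,O(p\xi+1/n)$. As $\Pr(i'=i)=1/m$ and $mk\le n^{2/3}$, we conclude that $D/\mu^2\le\log^{O(1)}n/(mk)$.
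\end{proof}

In both applications, $h:=\lceil\sqrt{\log n}\rceil$ and $B_i$ is the set of states reachable from the given set in at most $i$ steps. We first expose the arcs leaving $B_{h-1}$, and then use Lemma \ref{lem:merge} with $B=B_h$. Note that $2^h$ is $n^{o(1)}$ but exceeds every power of $\log n$.

\begin{proof}[Proof of Theorem \ref{thm:sets}]
By passing to a subset, we may assume that $k\le\sqrt n$. Let $\varepsilon:=20/\log n$ and $n^{1/3}\le x\le n^{2/3}$. For $x\le y<(2-\varepsilon)x$, the probability that some set of $x$ states lies, with its out-neighbours, inside a set of $y$ states is at most
$$\binom ny2^y\Big(\frac yn\Big)^{2x}\le(2e)^{2x}(2n^{-1/3})^{\varepsilon x}\le e^{-2x}.$$
So, except with probability $\frac12\exp(-n^{1/3})$, this happens for no such $x,y$. Then every set $S$ under consideration has $|B_i|\ge(2-\varepsilon)|B_{i-1}|$ for $i\le h$, and hence $|B_h\setminus B_{h-1}|\ge2^hk/3$.

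Fix $S$, expose the arcs leaving $B_{h-1}$, and suppose that the last inequality holds. Assign each state of $B_h\setminus B_{h-1}$ to a word $u$ of length $h$ such that it lies in $\delta_u(S)$. No word receives more than $k$ states, so at least $2^h/6$ words receive at least $k/6$ states each. Apply Lemma \ref{lem:merge} with $p=r$ to subsets of size $\lceil k/6\rceil$ of these disjoint sets. With probability at least $1-n^{-2k}$, we obtain a word $uv$ of length $h+r+rg=O(r\log(2+n/k^2))$ with $|\delta_{uv}(S)|\le k-r$. A union bound over $S$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pair}]
Assume $x\ne y$. As in \cite{Mar23}, we begin by exploring from both states. Expose the arcs leaving $B_{h-1}$ in breadth-first order. With probability $1-n^{-2+o(1)}$, at most one of them leads to a state already seen. In that case, at least $2^{h-1}$ words $u$ of length $h$ avoid this arc from both $x$ and $y$. The corresponding sets $\{\delta_u(x),\delta_u(y)\}$ are disjoint pairs in $B_h\setminus B_{h-1}$. By Lemma \ref{lem:merge} with $k=2$ and $p=1$, one of them is merged by a word of length $2\log_2n+O(1)$, except with probability $o(n^{-2})$.
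\end{proof}

\section{Paths labelled by a short word}\label{sec:paths}

The rest of the paper is devoted to Theorem \ref{thm:phi}. A plain union bound over words is too wasteful, because a repetitive word uses the same arcs again and again and so depends on little randomness. We compensate by charging each word only for its complexity. This section collects the properties of $\delta$ that we need.

All words now have length less than $N$. We write $\ell=\ell(w):=|w|+1$ and $\kappa:=N^2/n\le\log^{-20}n$. The \emph{$w$-path} of $x$ is given by $x_0=x$ and $x_u=\delta(x_{u-1},w_u)$. We say that it is at $x_u$ at time $u$, and that it uses the arc $(x_{u-1},w_u)$ at step $u$. A \emph{factor} is a contiguous subword, and $d_j(w)$ is the number of distinct factors of length $j$. Put
$$\Delta=\Delta(w):=\max\Big(1,\ \max_{j=1,2,4,\dots}d_j(w)/j\Big).$$
This is a dyadic form of the substring complexity, and it cannot increase when we pass to a factor. The next lemma is known \cite{RRRS13,KNP23}, but we include the short proof.

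\begin{lemma}\label{lem:parse}
Every word can be split into $O(\Delta\log n)$ phrases, each of which is a single letter or also occurs starting at an earlier position. Consequently, for a suitable constant $C_0\ge1$, the numbers $K=K(w):=\lceil C_0\Delta(w)\log^2n\rceil$ satisfy $\sum_w2^{-K(w)}=o(1)$.
\end{lemma}
\begin{proof}
Choose the phrases greedily from the left, each as long as possible. Then a phrase extended by the next letter has no earlier occurrence. Let $j$ be a power of two, and consider the phrases with length in $[j,2j)$. For all but $O(1)$ of them, there are $j$ factors of length $4j$ that start at the beginning of the phrase or at one of the $j-1$ preceding positions. These factors contain the extended phrase, so they have no earlier occurrence. Different phrases give different starting positions. Hence there are at most $d_{4j}/j+O(1)=O(\Delta)$ such phrases, and we sum over $j$. A phrase is described by a letter, or by a position and a length, so $\exp(O(D\log^2n))$ words have $\Delta\le D$.
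\end{proof}

Thus any property that fails for each $w$ with probability $O(2^{-K(w)})$ holds with high probability for all words simultaneously. Note that $K\le\sqrt n$.

We twice use the following form of the deletion method of Janson and Ruci\'nski \cite{JR04}; see also \cite{HMS22}.

\begin{lemma}\label{lem:delete}
Fix a family of partial automata, called configurations. For each partial automaton $F$ that is a union of fewer than $K$ configurations, let $Y_F=\sum_Hc_F(H)\mathbf 1[H\subseteq\delta]$, where $H$ ranges over configurations and $c_F\ge0$. Suppose that $\E[Y_F\mid F\subseteq\delta]\le1$ for all such $F$. Then, with probability at least $1-2^{-K}$, some such $F\subseteq\delta$ has $Y_F\le2$.
\end{lemma}
\begin{proof}
Sum $\prod_{i=1}^Kc_{H_1\cup\dots\cup H_{i-1}}(H_i)$ over all sequences of configurations $H_1,\dots,H_K\subseteq\delta$. Summing out $H_K,\dots,H_1$ in turn shows that the expectation is at most $1$. If no suitable $F$ exists, the sum exceeds $2^K$.
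\end{proof}

The first application gives a crude bound on class sizes.

\begin{lemma}\label{lem:classes}
With high probability, for every word $v$ there is a set $Y$ of at most $12Kr\ell^2$ states such that each class of $v$ has fewer than $2r\ell$ states outside $Y$.
\end{lemma}
\begin{proof}
The configurations are unions of at most $r$ paths labelled $v$. Given $F$, call a state \emph{spoiled} if its $v$-path repeats a state or meets one of the at most $(K-1)r\ell$ states of $F$. Two unspoiled states \emph{cross} if their paths visit the same state at different times. We bound three expectations, conditional on $F\subseteq\delta$.

First, a path uses only unexposed arcs until it becomes spoiled. So the expected number of spoiled states is at most $Kr\ell^2$.

Second, consider unspoiled states that cross and lie in the same class, and expose their paths simultaneously. Neither path repeats a state. Therefore they cross before they merge, and both arcs of the merging step are unexposed. The first crossing is also made by an unexposed arc. So the expected number of such ordered pairs is at most $n^2(2\ell^2/n)(\ell/n)=2\ell^3$.

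Third, consider $r$-tuples of unspoiled states in one class, with repetitions allowed and no two crossing. Expose their paths one at a time. Each new path uses unexposed arcs until it meets an earlier path, which must be at the same state at the same time. So the expected number of such tuples is at most $n(r\ell)^{r-1}$.

Apply Lemma \ref{lem:delete} to the average of the three counts, each divided by its bound. We get an $F$ for which each count is at most six times its bound. Suppose that a class has $m\ge2r\ell$ unspoiled states. Then it contains at least $m^2/r^2$ ordered crossing pairs, since otherwise it contains at least $m^r/2>6n(r\ell)^{r-1}$ tuples of the third kind. The sum of $m$ over these classes is therefore at most $12r^2\ell^3/(2r\ell)=6r\ell^2$. Let $Y$ consist of these states and the spoiled ones.
\end{proof}

We record two consequences. A class of size at least $4r\ell$ has more than half of its states in $Y$, so
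\begin{equation}\label{eq:base}
\Phi(v)\le4r\ell n+2N|Y|\le(4+24K\kappa)\,r\ell n.
\end{equation}
Similarly, for any $K\ge K(v)$,
\begin{equation}\label{eq:few}
\text{a partition refining the classes of $v$ has at most $\ell(v)$ parts larger than $24Kr\ell(v)$.}
\end{equation}

For a set $F$ of arcs, let $\col(F)$ be $|F|$ minus the number of distinct heads. This is monotone in $F$. It bounds the number of \emph{junctions} of $F$, meaning states that are the head of at least two arcs of $F$.

\begin{lemma}\label{lem:col}
With high probability, the following holds for every word $w$. If $F$ is a union of $p$ paths, labelled by factors of $w$ and of total length $U$, then $\col(F)\le8(U^2/n+p\log n+K)$.
\end{lemma}
\begin{proof}
There are at most $n^{2p}$ choices of starting points and labels. When the paths are exposed, each new arc repeats a head with probability at most $U/n$. So $\Pr(\col(F)\ge m)\le(eU^2/(nm))^m\le e^{-m}$ for $m\ge8U^2/n$. Take a union bound.
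\end{proof}

This lemma says nothing about how often a path passes through a junction. Call a step of a path an \emph{alternation} if it enters a state that the path has entered before, and the most recent such entry used a different arc.

\begin{lemma}\label{lem:alt}
With high probability, the following holds for every word $w$, with $s:=\lceil\sqrt n/K\rceil$. There are a set $Z$ of $O(K\log n)$ states and a set $Z'$ of $O(\ell)$ state--time pairs such that every path $z_{u_0},\dots,z_{u_1}$ with $z_u=\delta(z_{u-1},w_u)$ and $u_1-u_0\le s$ has at most
$$9\log n+2\,\big|\{u:z_u\in Z\text{ or }(z_u,u)\in Z'\}\big|$$
alternations.
\end{lemma}
\begin{proof}
Call these paths \emph{short}, and note that $Ks\le2\sqrt n$. Starting from $F_1=\emptyset$, keep adding to $F_1$ a short path with more than $9\log n$ junctions that are not yet junctions of $F_1$. By Lemma \ref{lem:col}, this stops after fewer than $K$ paths.

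A \emph{loop} at $z$ is a short path from $z$ to $z$, of positive length, that does not visit $z$ in between. Apply Lemma \ref{lem:delete} with loops and pairs of loops as configurations, so that $|F|\le4\sqrt n$. Given $F$, we count:
\begin{enumerate}[(a)]
\item loops at a head $z$ of $F$ that end at some time $u$, with last arc outside $F$;
\item pairs of loops at any state $z$, one ending and the other starting at some time $u$, whose last arcs are distinct and outside $F$.
\end{enumerate}
Each of these last arcs is unexposed when it is reached, since it is not in $F$ and is not an earlier arc of the loops. The two expectations are therefore at most $4\sqrt n\,\ell s/n\le8\ell$ and $n\ell s^2/n^2\le4\ell$. We obtain a set $F_2$, a union of at most $2K$ short paths, for which both counts are $O(\ell)$. Let $Z'$ consist of the corresponding pairs $(z,u)$. Let $Z$ consist of the junctions of $F_1$ and those of $F_2$. Then $|Z|=O(K\log n)$ by Lemma \ref{lem:col}.

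Consider an alternation of a short path at a state $z\notin Z$. If it is the first alternation at $z$, then $z$ is a junction of the path but not of $F_1$, and there are at most $9\log n$ such states. Otherwise the path has just completed two consecutive loops at $z$ with different last arcs. At most one of these arcs is in $F_2$. So one of the loops is counted in (a), or the pair is counted in (b). In either case, this visit to $z$ or the previous one belongs to $Z'$. No visit is charged more than twice.
\end{proof}

\section{Cutting a word into pieces}

We prove Theorem \ref{thm:phi} by showing that $\Phi$ is almost subadditive along a suitable decomposition into simpler words. Progress is measured by
$$\rho(w):=\sum_{j=1,2,4,\dots}\log_2\max(1,d_j(w)),$$
which lies between $0$ and $\log^2n$.

\begin{proposition}\label{prop:step}
With high probability, every word $w$ with $\Delta\ge\log^8n$ and $\Phi(w)\ge n\ell$ has shorter factors $v_0,\dots,v_M$ such that, writing $\ell_i:=\ell(v_i)$,
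$$\sum_i\ell_i=\ell,\qquad\sum_i\ell_i\,\rho(v_i)\le\ell\big(\rho(w)-\tfrac12\big),$$
and
$$\Phi(w)\le\big(1+o(\log^{-2}n)\big)\sum_i\Phi(v_i)+O(n\ell\log^{-17}n).$$
The error terms are uniform in $w$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:phi}]
We show by induction on $|w|$ that $\Phi(w)\le5rn\ell(1+\rho(w)/\log^2n)$. If $\Delta<\log^8n$, this follows from \eqref{eq:base}, and if $\Phi(w)<n\ell$ it is trivial. Otherwise, the induction hypothesis gives
$$\sum_i\Phi(v_i)\le5rn\ell\Big(1+\frac{\rho(w)-1/2}{\log^2n}\Big).$$
The saving of $1/(2\log^2n)$ absorbs both error terms in Proposition \ref{prop:step}.
\end{proof}

To prove the proposition, assume the conclusions of Section \ref{sec:paths}, fix such a word $w$, and write $W:=\Phi(w)$. We first realize $W$ as the size of a well spread family of merging pairs.

The partitions into classes of the successive prefixes of $w$ become coarser and coarser. We can therefore order the states so that all these classes are intervals. Regard each class $S$ of $w$ as a cycle in this order. Let $\cP$ be the set of ordered pairs $(x,x')$ where $x\in S$ and $x'$ is either $x$ or one of its next $\min(|S|,N)-1$ successors on this cycle. Then $|\cP|=W$, and each state occurs at most $N$ times in each coordinate.

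The \emph{merge time} $\tau$ of a pair is the first time at which its two $w$-paths are at the same state. By the \emph{paths of a pair} we mean these paths stopped at time $\tau$. The states whose $w$-paths are at $z$ at time $u$ form an interval, and at most $2\sum_{d<N}d\le N^2$ pairs have exactly one coordinate in it. Hence, for all $z$ and $u$,
\begin{equation}\label{eq:cap}
\text{at most $N^2\le W\kappa/\ell$ pairs have $\tau>u$ and a path at $z$ at time $u$.}
\end{equation}

Next we choose the pieces. Fix a power of two $j$ with $d_j=j\Delta$, where $d_j:=d_j(w)$, and let $f_u:=w_{u-j+1}\cdots w_u$ for $j\le u\le|w|$. Let $\cF$ consist of $32$ independent uniform samples from the $d_j$ distinct factors of length $j$. Call step $u$ a \emph{cut} if $f_u\in\cF$. Choosing positions by their local content in this way is a standard device in string algorithms; see, for example, \cite{KK19}.

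Let $\sigma_1<\dots<\sigma_M$ be the cuts, and put $\sigma_0:=0$ and $\sigma_{M+1}:=\ell$. The \emph{piece} $v_i$ consists of the letters strictly between positions $\sigma_i$ and $\sigma_{i+1}$. Then $M\ge1$ and $\sum_i\ell_i=\ell$.

Call a family of pairs \emph{consistent} if no arc is used by their paths both at a cut and at a step that is not a cut. Let $Q:=\lceil K\log^4n\rceil$.

\begin{lemma}\label{lem:cuts}
There is a choice of $\cF$ such that:
\begin{enumerate}[(i)]
\item $M=O(\ell/\Delta)$;
\item there are $O(\Delta\log n)$ distinct words among the pieces;
\item $\sum_i\ell_i\rho(v_i)\le\ell(\rho(w)-1/2)$;
\item among $Q$ independent uniform samples from $\cP$, the expected number that must be deleted to leave a consistent family is $O(Q\log^{-3}n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We show that a random $\cF$ has each property with probability at least $0.9$. A given word lies in $\cF$ with probability at most $32/d_j$, so (i) follows from Markov's inequality.

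For (ii), use the phrases of Lemma \ref{lem:parse}. Suppose that $0<i<M$ and that $v_i$ differs from all earlier pieces. Then the positions $\sigma_i-j+1,\dots,\sigma_{i+1}$ do not lie in a single phrase, since an earlier copy would contain two consecutive cuts enclosing the same word. So either a phrase starts in $(\sigma_i,\sigma_{i+1}]$, or $\sigma_i$ is among the $j$ positions beginning at the start of some phrase. Each phrase accounts for at most one $i$ of the first kind and, in expectation, at most $32j/d_j\le32$ of the second.

For (iii), fix $u\in\{0,\dots,|w|\}$ and let $\sigma_i\le u<\sigma_{i+1}$. List the distinct words among $f_u,f_{u-1},\dots$ in order of appearance. Except with probability $(3/4)^{32}$, the list has fewer than $d_j/4$ entries before its first member of $\cF$ or its end. The same holds for $f_{u+1},f_{u+2},\dots$. If both hold, then $d_j(v_i)\le d_j/2$, and so $\rho(v_i)\le\rho(w)-1$. By Markov's inequality, this happens for at least half of all $u$ with probability at least $0.99$. Since always $\rho(v_i)\le\rho(w)$, this gives (iii).

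For (iv), it suffices to bound the expectation over both the sample and $\cF$. The idea is that an arc usually determines the last $j$ letters read by any sampled path that uses it.

Split the paths of each sampled pair into blocks of at most $s=\lceil\sqrt n/K\rceil$ steps, using $O(\sqrt\kappa K+1)$ blocks. Split each block further by starting a new \emph{segment} at every alternation of the block. Within a segment, no state is entered by two different arcs. By Lemma \ref{lem:alt} and \eqref{eq:cap}, the expected number of segments of a pair is
\begin{equation}\label{eq:segments}
O\big((\sqrt\kappa K+1)\log n+\kappa|Z|+\kappa|Z'|/\ell\big)=O(\Delta\log^{-7}n).
\end{equation}
Delete the pairs with more than $\Delta$ segments, of which we expect $O(Q\log^{-7}n)$. Suppose that $G$ segments remain, of total length $U\le2Q\ell$. Let $m(e)$ be the number of them that contain the arc $e$. This is a sum of independent variables in $[0,\Delta]$, and by \eqref{eq:cap} its mean is at most $Q\kappa\le\Delta$. By Chernoff's bound, $\max_em(e)=O(\Delta\log n)$ except with probability $O(1/n)$. In the exceptional case we delete everything.

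For each state that has an incoming arc, declare one such arc with the largest value of $m$ to be \emph{dominant}. With $F_h:=\{e:m(e)\ge h\}$, we have
$$\sum_{e\text{ not dominant}}m(e)=\sum_{h\ge1}\col(F_h).$$
Keep each segment independently with probability $p_h:=\min(1,3\log n/h)$. With positive probability, the kept segments cover $F_h$, number at most $3p_hG$, and have total length at most $3p_hU$. So Lemma \ref{lem:col} gives $\col(F_h)=O(p_h^2U^2/n+p_hG\log n+K)$. Summing over $h\le\max_em(e)$, we get
\begin{equation}\label{eq:switch}
\sum_{e\text{ not dominant}}m(e)=O\big(Q^2\kappa\log n+G\log^3n+K\Delta\log n\big).
\end{equation}
By \eqref{eq:segments}, the right-hand side has expectation $O(Q\Delta\log^{-3}n)$.

The \emph{context} of an arc $e$ is the label of the path of length $j$ that ends with $e$ and otherwise consists of dominant arcs, if this path exists. Contexts do not depend on $\cF$. Call step $u$ of a segment \emph{regular} if it is preceded, within the segment, by $j-1$ steps along dominant arcs. At a regular step, the arc used has context $f_u$.

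Consider a segment with $k$ distinct non-dominant arcs. We claim that $O(j(k+1))$ words occur as $f_u$, or as the context, at its irregular steps. The first $j-1$ steps contribute $O(j)$ words. At any later step, $f_u$ is determined by the arc used, because no state is entered by two arcs of the segment. If this step is irregular, its arc is reached from a non-dominant arc in fewer than $j$ steps. Now the segment is either a simple path, or it goes round a cycle through its first state and then possibly leaves along a simple path. So it branches at one state at most, and at most $2j$ arcs are reached in this way from each non-dominant arc. This proves the claim.

Delete a pair if $\cF$ contains one of these words for one of its segments. A segment causes a deletion with probability $O(j(k+1)/d_j)=O((k+1)/\Delta)$. By \eqref{eq:segments} and \eqref{eq:switch}, we expect $O(Q\log^{-3}n)$ deletions. On the paths of the remaining pairs, a step is a cut if and only if its arc has context in $\cF$. These pairs are therefore consistent.
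\end{proof}

\section{Counting merging pairs}

We now complete the proof of Proposition \ref{prop:step}. If the arcs used by a pair at the $i$th cut are new, their heads are uniformly random, so merging in the next piece should be governed by $\Phi(v_i)$. We make this precise by counting long lists of such events. The lists will also cover the cases where an arc has been used at an earlier cut.

For $1\le i\le M$, let $e_i(x)$ be the arc used by the $w$-path of $x$ at step $\sigma_i$, and let $y_i(x)$ be its head. Put $\theta_i:=24Kr\ell_i$ and $N_i:=\min(N,\theta_i)$, where $K=K(w)$.

For a partial automaton $B\subseteq\delta$, write $y\sim_iy'$ if the $v_i$-paths of $y$ and $y'$ reach the same state at the same time, using only arcs of $B$ until then. This is an equivalence relation. Its classes, which we call \emph{$i$-classes}, refine the classes of $v_i$. Let $\alpha_i$ be the sum of the squared sizes of the $i$-classes of size at most $N_i$. Let $\beta_i$ be the total size of the other $i$-classes. Refining a partition cannot increase $\sum_S|S|\min(|S|,N)$, and by \eqref{eq:few} at most $\ell_i$ of the $i$-classes have size in $(N_i,N]$. Hence
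\begin{equation}\label{eq:profile}
\alpha_i+N\beta_i\le\Phi(v_i)+N^2\ell_i.
\end{equation}

A \emph{certificate} has one of four types, listed below with its weight and the condition it asserts. It \emph{opens} the arc $e_i(x)$, and in type G also the arc $e_i(x')$.
\begin{itemize}
\item Type G, $(x,x',i)$, of weight $1$: the states $y_i(x)$ and $y_i(x')$ lie in the same $i$-class, of size at most $N_i$.
\item Type H, $(x,i)$, of weight $N$: the $i$-class of $y_i(x)$ has size more than $N_i$.
\item Type L, $(x,i,i')$ with $1\le i'<i$, of weight $2N$: the states $y_i(x)$ and $y_{i'}(x)$ lie in the same $i$-class, of size at most $N_i$.
\item Type S, $(x,i,i')$ with $1\le i'\le i$, of weight $2N$: the $v_i$-path of $y_i(x)$ lies in $B$ and ends at the tail of $e_{i'}(x)$, and at most $\theta_i$ states have a $v_i$-path with these properties.
\end{itemize}
For a list of certificates, $B$ is obtained from $\delta$ by removing all opened arcs, together with $e_{i'}(x)$ for each certificate of type L. The \emph{prefixes} of a certificate are the $w$-paths of its one or two states up to time $\sigma_i-1$. The list is \emph{valid} if the opened arcs are distinct, no opened arc lies on any of the prefixes, and all the asserted conditions hold. Its weight is the product of the weights of its certificates.

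\begin{lemma}\label{lem:lists}
With high probability, for every $w$, every $\cF$ satisfying Lemma \ref{lem:cuts}(ii), and every $q\le n$, the valid lists of length $q$ have total weight at most $e^{O(K)}\Sigma^q$, where
$$\Sigma:=\sum_{i=1}^M\big(\Phi(v_i)+N^2\ell_i+4MN\theta_i\big).$$
\end{lemma}
\begin{proof}
Call $(\alpha_i,\beta_i)_{i\le M}$ the \emph{profile} of a list. Equal pieces have equal entries, so there are $n^{O(\Delta\log n)}=e^{O(K)}$ possible profiles.

Fix $w$, $\cF$, a profile and a list. Expose the prefixes, which determines the opened arcs. If the list is to be valid, these arcs are distinct and still unexposed. Now expose all other arcs. This determines $B$, and we may assume that it has the given profile. The heads of the opened arcs remain independent and uniform. So the conditions hold independently, with probabilities at most $\alpha_i/n^2$, $\beta_i/n$, $\theta_i/n$ and $\theta_i/n$ for the four types.

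For each $i$ there are at most $n^2$, $n$, $nM$ and $nM$ certificates of these types. Thus the expected total weight of the valid lists with the given profile is at most
$$\Big(\sum_{i=1}^M(\alpha_i+N\beta_i+4MN\theta_i)\Big)^q.$$
Apply Markov's inequality with a factor $e^{O(K)}$, and take a union bound over the profiles, the at most $n^{32}$ choices of $\cF$, and $q$. The failure probability for $w$ is then at most $2^{-K}$. Finally, every profile that occurs satisfies \eqref{eq:profile}.
\end{proof}

Fix $\cF$ as in Lemma \ref{lem:cuts}. Let $\cP'$ be obtained from $\cP$ by removing two kinds of pairs. The first are those with $\tau<\sigma_1$, of which there are at most $\Phi(v_0)$. The second are those that, at some time $\sigma_{i+1}-1<\tau$ with $i\ge1$, have a path at a state with more than $\theta_i$ preimages under $\delta_{v_i}$. By \eqref{eq:few} and \eqref{eq:cap},
\begin{equation}\label{eq:removed}
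W-|\cP'|\le\Phi(v_0)+N^2\ell.
\end{equation}

We give each pair $(x,x')\in\cP'$ an initial certificate and at most two \emph{key arcs}. Let $i\ge1$ be such that $\sigma_i\le\tau<\sigma_{i+1}$, and use the first case that applies.
\begin{enumerate}
\item Some $z\in\{x,x'\}$ uses the same arc at two of the first $i$ cuts. Take the least $i_0$ such that $e_{i_0+1}(z)=e_{i'}(z)$ for some $i'\le i_0$. The certificate is $(z,i_0,i')$, of type S, and the key arc is $e_{i_0}(z)$.
\item We have $e_i(z')=e_{i'}(z)$ for some $i'<i$, where $\{z,z'\}=\{x,x'\}$. The certificate is $(z,i,i')$, of type L, and the key arcs are $e_i(x)$ and $e_i(x')$.
\item Otherwise, the certificate is $(x,x',i)$, of type G, and the key arcs are $e_i(x)$ and $e_i(x')$.
\end{enumerate}
Call a sequence of pairs from $\cP'$ \emph{separated} if it is consistent and no key arc of one term is used by the paths of another term.

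\begin{lemma}\label{lem:separated}
The number of separated sequences of length $q$ is at most the total weight of the valid lists of length $q$.
\end{lemma}
\begin{proof}
Take a separated sequence and start with its initial certificates. As long as some pair $(x,x')$ has a certificate of type G or L, and the $i$-class of $y_i(x)$ is larger than $N_i$ for the current $B$, replace this certificate by $(x,i)$ of type H. Such a replacement restores one key arc to $B$ and removes none, so classes only grow. When the process stops, all conditions of type H therefore hold. We check that the resulting list is valid.

Every arc missing from $B$ is a key arc, and key arcs are used at cuts. By consistency, the paths of the pairs stay in $B$ at all other steps. For types G and L, this gives $y_i(x)\sim_iy_i(x')$, and the class has size at most $N_i$ because the process has stopped. In type L we also use $y_i(z')=y_{i'}(z)$. For type S, the $v_{i_0}$-path of $y_{i_0}(z)$ lies in $B$ and ends at the tail of $e_{i_0+1}(z)=e_{i'}(z)$. This state has at most $\theta_{i_0}$ preimages under $\delta_{v_{i_0}}$, by the definition of $\cP'$.

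The two arcs opened by a certificate of type G are distinct because $\tau\ge\sigma_i$. By separation, an opened arc is not opened by another certificate and does not lie on its prefixes. By consistency, it can lie on a prefix of its own certificate only at an earlier cut. For type S, this is excluded by the minimality of $i_0$. For types L and H it is excluded because the first case did not apply, and for type G because neither of the first two cases applied. So the list is valid.

Finally, a certificate of type G determines its pair. One of type H determines the first coordinate, which leaves at most $N$ pairs. One of type L or S determines some coordinate, which leaves at most $2N$ pairs. Hence the number of sequences that produce a given list is at most its weight.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
It remains to bound $W$. Sample $Q$ pairs from $\cP$ independently and uniformly, and make them consistent by deleting as few as possible. Also delete each sampled pair in $\cP'$ that has a key arc used at a cut by another sampled pair. By \eqref{eq:cap} and Lemma \ref{lem:cuts}(i), the expected number of deletions of the second kind is at most $2Q^2M\kappa/\ell=O(Q\log^{-14}n)$.

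By Lemma \ref{lem:cuts}(iv), there is thus a number $q=Q-O(Q\log^{-3}n)$ with the following property. With probability at least $1/2$, the sample has a subsequence of length $q$ whose terms in $\cP'$ form a separated sequence. By Lemmas \ref{lem:lists} and \ref{lem:separated}, the number of sequences in $\cP^q$ of this kind is at most
$$\sum_{q'=0}^q\binom q{q'}(W-|\cP'|)^{q-q'}e^{O(K)}\Sigma^{q'}=e^{O(K)}(W-|\cP'|+\Sigma)^q.$$
It follows that
$$\frac12\le\binom Qqe^{O(K)}\Big(\frac{W-|\cP'|+\Sigma}{W}\Big)^q.$$
Both $\log\binom Qq$ and $K$ are $o(q\log^{-2}n)$. Taking $q$th roots and using \eqref{eq:removed}, we obtain
$$W\le\big(1+o(\log^{-2}n)\big)\Big(\sum_{i=0}^M\Phi(v_i)+2N^2\ell+96MNKr\ell\Big).$$
Since $M=O(\ell/\Delta)$ and $\ell\le N$, the last two terms are $O(\kappa n\ell\log^3n)=O(n\ell\log^{-17}n)$.
\end{proof}

\end{document}
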